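\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\env}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{How much feedback can a causal\\ local projection withstand?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
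\maketitle

\begin{abstract}
Rambachan and Shephard showed that a local projection is a convex average of direct causal effects when the assignment is independent of the potential outcomes and of the other assignments, including future ones. We assume only sequential randomization, so that assignments may be persistent and may respond to outcomes. We characterize all projection estimands that keep a causal meaning, find the one with the least variable weights, and determine how accurately any causal estimand can be estimated from one time series of length $T$. When assignments follow a Gaussian vector autoregression, the answer depends on the smallest share $s$ of their forecast error variance that is due to their own shocks. Root-$T$ estimation is possible if and only if $s>1/2$. Otherwise the best rate is $T^{-s}$ times a power of $\log T$ that we determine exactly, even if the causal effect is known to be constant.
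\end{abstract}

\section{Introduction}

This paper studies the causal meaning of time series estimands when assignments respond to past outcomes. We work in the direct potential outcome system of \citet{RS}, in which a path of assignments $w_{1:t}$ would produce the outcome $Y_t(w_{1:t})$. A direct causal effect changes one assignment and leaves the rest of the path alone. An example is the effect of today's interest rate on output $h$ quarters ahead, for a given path of later interest rates.

\citet[Theorem 3]{RS} prove that the local projection of $Y_{t+h}$ on an assignment $W_{k,t}$ is an average of marginal direct effects with non-negative weights. Their independence hypothesis involves future assignments, and their primitive conditions for it ask $W_{k,t}$ to be independent of those. Such conditions suit an ideal shock. They generally fail for a policy instrument, because today's policy moves the economy and tomorrow's policy reacts. Conditioning on the past does not repair this. We therefore assume only that each assignment is randomized given the observed past.

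First, we characterize the causal estimands of the form $\E[\alpha Y_{t+h}]$, where $\alpha$ is any function of the history (Theorem \ref{thm:class}). This gives a necessary and sufficient condition for a local projection, with or without leads and lags of the assignments, to be causal.

Second, we find the causal estimand with the least variable $\alpha$ (Theorem \ref{thm:hlp}). It is a local projection reweighted by a harmonic mean of the likelihood of the assignment path. It exists exactly when an explicit number $J$ is positive. Its causal representation contains the local projection theorem of Rambachan and Shephard as a special case.

Third, we allow arbitrary estimands and estimators (Theorem \ref{thm:rate}). Some causal estimand can be estimated at rate $T^{-1/2}$ if and only if $J>0$. Under a mixing condition we give the best attainable error, up to a constant factor, whether or not $J>0$.

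Finally, we evaluate this error for every stable Gaussian vector autoregression with nonsingular innovations (Theorem \ref{thm:var}). There is a phase transition when the assignment's own shocks explain one half of its forecast error variance. At long horizons the threshold can be read from the spectrum: it is crossed when the feedback measure of \citet{Geweke} exceeds $\log 2$ at some frequency.

These results connect two literatures. In the first, regression coefficients are written as weighted marginal effects \citep{Yitzhaki,AK}. \citet{KPM} establish the local projection theorem under much weaker regularity conditions and treat proxies and linear controls. \citet{BBMT} and \citet{GHK} show how controls and additional treatments can destroy a causal interpretation in cross sections, and \citet{Picchetti} derives the contamination caused by serially correlated instruments. \citet{BS} and \citet{CS} allow adaptive assignments. The latter give sufficient conditions for predictions to identify total effects, which include the response of later assignments, and also consider sequences of assignments. Our concern is with necessary conditions, and with the limits on what can be learned about direct effects.

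The second literature is on inverse probability weighting. That such weighting identifies direct effects under sequential randomization is due to \citet{Robins86,Robins99}, and the sufficiency half of Theorem \ref{thm:class} combines his argument with Yitzhaki's. \citet{NGL} describe the related tangent spaces. Choosing an estimand for its precision follows \citet{CHIM}. \citet{LiLi} use a harmonic mean across treatment arms, and \citet{MD} consider propensity weights for longitudinal effects. Slow rates under weak overlap are known for a \emph{given} estimand \citep{KT,MaWang,MDWB}, and there one can often restore the root-$T$ rate by changing the estimand. Our lower bounds hold for all causal estimands at once, so that remedy is unavailable.

\paragraph{Notation:} We write $W_{t:\tau}=(W_t,\dots,W_\tau)$ and $\env{w}=(1+w^2)^{1/2}$. The Euclidean norm is $|\cdot|$, the operator norm is $\|\cdot\|$, and $\|\cdot\|_p$ is the $L^p$ norm. The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on $T$, and refer to large $T$. All spaces are standard Borel and all maps are jointly measurable.

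\section{The Direct Potential Outcome System with Feedback}

\subsection{The System}

In period $t\geq1$ the assignment is $W_t\in\cW_1\times\dots\times\cW_d\subseteq\R^d$. Each $\cW_j$ carries a $\sigma$-finite measure $\lambda_j$, and $\lambda$ denotes any product of these measures. Assignments may thus be continuous, discrete or mixed. The vector $S_t$ collects the outcomes to which later assignments may respond. The scalar outcome of interest is $Y_t$, which may or may not be part of $S_t$. The past is summarized by a state that evolves as $X_{t+1}=\chi_t(X_t,W_t,S_t)$. The state may be the entire history.

\begin{assumption}[Design]\label{as:design}
Given $(X_1,W_{1:t-1},S_{1:t-1})$, the assignment $W_t$ has a density $p_t(\cdot\mid X_t)$ with respect to $\lambda$, where $0<p_t<\infty$. Given also $W_t$, the law of $S_t$ is $\Gamma_t(\cdot\mid X_t,W_t)$.
\end{assumption}

\noindent We call the law of $X_1$, together with $\{\chi_t,p_t,\Gamma_t\}$, the \emph{design}. It describes observables only. Positivity of $p_t$ is the overlap condition of \citet{RS} in density form.

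\begin{assumption}[Sequential randomization]\label{as:seq}
A random element $U$ determines $X_1$ and all potential outcomes $S_t(w_{1:t})$ and $Y_t(w_{1:t})$. We observe $S_t=S_t(W_{1:t})$ and $Y_t=Y_t(W_{1:t})$. Given $(U,W_{1:t-1})$, the density of $W_t$ is $p_t(\cdot\mid X_t)$.
\end{assumption}

\begin{definition}
For a given design, a \textbf{system} is a collection of assignments and potential outcomes satisfying Assumptions \ref{as:design} and \ref{as:seq}. Its filtration is $\cF_t=\sigma(X_1,W_{1:t},S_{1:t},Y_{1:t})$.
\end{definition}

\subsection{Dynamic Causal Effects}

Fix a coordinate $k$ and a horizon $h\geq0$, and assume $0<\Var(W_{k,t})<\infty$. Put
\[
A_t=W_{t:t+h},\qquad L_t=S_{t:t+h-1},\qquad Z_t=(X_t,A_t,L_t).
\]
When $t$ is clear we drop it, and write $W=W_{k,t}$, $Y=Y_{t+h}$ and $A=(W,B)$. Thus $B$ holds the other current assignments and all the future ones. For $a=(w,b)$ let
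\[
Y(a)=Y_{t+h}(W_{1:t-1},a),\qquad \Psi_t(a)=\E[Y(a)\mid\cF_{t-1}],
\]
where the expectation is taken under a regular conditional law.

\begin{definition}
For $w\neq w'$, the \textbf{direct effect} and the \textbf{filtered direct effect} are
\[
\frac{Y(w,b)-Y(w',b)}{w-w'}\qquad\text{and}\qquad\frac{\Psi_t(w,b)-\Psi_t(w',b)}{w-w'}.
\]
A system has \textbf{constant effect} $\beta$ if all its direct effects, at all dates, equal $\beta$.
\end{definition}

\noindent \citet{RS} evaluate these effects at the realized $B$. We keep $b$ explicit, because under feedback the realized $B$ is informative about the potential outcomes.

Two features of the design will be used throughout. The likelihood of the assignment path is
\[
\Pi=\pi(Z)=\prod_{\tau=t}^{t+h}p_\tau(W_\tau\mid X_\tau).
\]
The law of $L$ obtained by running the kernels $\Gamma_\tau$ from the state $x$, with the assignments fixed at $a$, is $Q_{x,a}$. The law of $Z$ is therefore
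\begin{equation}\label{eq:law}
P_X(dx)\,\lambda(da)\,Q_{x,a}(dl)\,\pi(x,a,l).
\end{equation}

\section{Estimands Based on Projections}\label{sec:proj}

A \emph{weight} is a function $\alpha=\alpha(Z)$ with $\E[|\alpha|\env{W}]<\infty$. It may depend on the design in any way, and it defines the estimand $\E[\alpha Y]$. Local projections have this form, and so do impulse response functions for discrete assignments. Table \ref{tab:top} summarizes this section.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Name & Estimand & Causal interpretation holds\\
\midrule
General projection & $\E[\alpha Y]$ & iff $\alpha\Pi=g(X,A)$ and \eqref{eq:g} holds\\[3pt]
Local projection & $\E[(W-\mu)Y]/\E[(W-\mu)W]$ & iff \eqref{eq:lp} holds\\[3pt]
Harmonic local projection & $\E[\Omega(W-m)Y]/J$ & whenever $J>0$\\
\bottomrule
\end{tabular}
\caption{Projection estimands under sequential randomization.}\label{tab:top}
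\end{table}

We ask little of a causal estimand, in the spirit of \citet{BBMT}.

\begin{definition}\label{def:causal}
A weight $\alpha$ is \textbf{causal} if $\E[\alpha Y]\in I$ for every closed interval $I$ and every system in which $\E|\alpha Y|<\infty$ and, almost surely, all direct effects at date $t$ lie in $I$.
\end{definition}

\subsection{The Class of Causal Projections}

\begin{theorem}\label{thm:class}
A weight $\alpha$ is causal if and only if $\alpha=g(X,A)/\Pi$ almost surely, where for almost all $(x,b)$ and all real $w$,
\begin{equation}\label{eq:g}
\int g(x,u,b)\lambda_k(du)=0,\quad G(x,w,b):=\int_{u\geq w}g(x,u,b)\lambda_k(du)\geq0,\quad \E[\alpha W]=1.
\end{equation}
In that case $\E\iint G(X,w,b)\,dw\,\lambda(db)=1$. Suppose also that $\E|\alpha Y|<\infty$ and that each $\Psi_t(\cdot,b)$ extends to a locally absolutely continuous function on the convex hull of $\cW_k$. Then
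\begin{equation}\label{eq:rep}
\E[\alpha Y]=\E\iint \partial_w\Psi_t(w,b)\,G(X,w,b)\,dw\,\lambda(db)
\end{equation}
whenever the right side converges absolutely.
\end{theorem}

\noindent The weak requirement of Definition \ref{def:causal} thus forces the estimand to be a convex average of filtered effects. The researcher may choose how to weight states and assignment paths, but has no freedom over the intervening outcomes $L$. In particular, trimming observations according to $L$ destroys the causal interpretation.

\subsection{Local Projection Estimand}

Let $\mu=\mu(X,B)$ be square integrable with $\E[(W-\mu)W]>0$. In the second row of Table \ref{tab:top}, the choice $\mu=\E W$ gives the local projection and $\mu=\E[W\mid X]$ gives the local filtered projection of \citet{RS}. A regression with linear controls, such as lags of all variables and leads of the assignments, takes $\mu$ to be the projection of $W$ on those controls. Let $f(a\mid x)=\int\pi\,dQ_{x,a}$ be the density of $A$ given $X$.

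\begin{corollary}\label{cor:lp}
The weight $(W-\mu)/\E[(W-\mu)W]$ is causal if and only if, almost surely,
\begin{equation}\label{eq:lp}
\mu=\E[W\mid X,B]\qquad\text{and}\qquad (W-\mu)\{\Pi-f(A\mid X)\}=0.
\end{equation}
\end{corollary}

\noindent The first condition shows that independence across assignments is more than a local projection needs. Mean independence of $W$ from the past and from the other assignments is enough. For continuous $W$, the second condition says that the likelihood of the assignment path does not depend on the intervening outcomes. Under feedback, then, no controls built from $(X,B)$ make the regression causal.

\subsection{Harmonic Local Projection Estimand}

The density $f$ is the arithmetic mean of $\pi$ under $Q_{x,a}$. The harmonic mean is
\[
\rho(x,a)=\Big(\int\pi(x,a,l)^{-1}Q_{x,a}(dl)\Big)^{-1},\qquad 0\leq\rho(x,a)\leq f(a\mid x),
\]
with $\rho=0$ when the integral is infinite. Define, with $0/0=0$,
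\[
\Omega=\frac{\rho(X,A)}{\Pi},\qquad m(x,b)=\frac{\int w\rho(x,w,b)\lambda_k(dw)}{\int\rho(x,w,b)\lambda_k(dw)},\qquad J=\E[\Omega\{W-m(X,B)\}^2].
\]
The \emph{harmonic local projection} is $\E[\Omega(W-m)Y]/J$. It is the coefficient on $W$ in an $\Omega$-weighted regression that controls flexibly for $(X,B)$.

\begin{theorem}\label{thm:hlp}
If $J>0$, then $\alpha^*=\Omega(W-m)/J$ is causal, with $g=(w-m)\rho/J$ in Theorem \ref{thm:class}. Every causal weight has $\E[\alpha^2]\geq1/J$, with equality if and only if $\alpha=\alpha^*$ almost surely. If $J=0$, every causal weight has infinite variance.
\end{theorem}

\begin{remark}[The independent case]
Without feedback $\Omega=1$. To recover Theorem 3 of \citet{RS}, take a one-period system with a constant state, assignment $W_{k,t}$ and potential outcome $w\mapsto Y_{t+h}(w)$ in their notation. Let $\lambda$ be the law of $W_{k,t}$. Their independence hypothesis is then Assumption \ref{as:seq}, $\E[\alpha^*Y]$ is the local projection, and $G(w)=\Cov(1\{W\geq w\},W)/\Var(W)$ is their weight function. The regularity conditions for \eqref{eq:rep} are of the weak kind introduced by \citet{KPM}.
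\end{remark}

\section{Arbitrary Estimands}\label{sec:all}

When $J=0$, one might hope to do better with a ratio, a quantile, or an estimand that changes with the sample size. We now cover all such possibilities.

\begin{assumption}[Stationarity]\label{as:stat}
The design is time invariant, and $\{X_t\}$ is stationary and ergodic.
\end{assumption}

\noindent Fix $M\geq4$, and let $\mathcal S$ be the class of systems with the given design and
\[
\E[Y_{t+h}^2\mid Z_t]\leq M\env{W_{k,t}}^2\quad\text{for all }t\geq1.
\]
The \emph{causal range} $I$ of a system is the smallest closed interval that contains its filtered direct effects for all $t$, almost surely and for almost all $(w,w',b)$.

\begin{definition}
The \textbf{causal error} $\cE_T$ is the infimum of the numbers $c$ for which some estimator $\hat\beta$, a function of the design and of the data through $T+h$, satisfies
\[
P\{\dist(\hat\beta,I)>c\}\leq0.05\quad\text{for every system in }\mathcal S.
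\]
The same infimum for the systems in $\mathcal S$ with a constant effect is $\cE^0_T$.
\end{definition}

\noindent Clearly $\cE_T^0\leq\cE_T$. No convex average of filtered effects can be estimated uniformly with error below $\cE_T$. Any other notion of causal meaning, such as an average over compliers or over realized future assignments, must return $\beta$ when the effect is constant. So $\cE_T^0$ is a lower bound under all such notions.

The relevant modulus splits a causal weight into a part that is used and a part that is discarded:
\[
\omega_T=\inf\big\{T^{-1/2}\|\env{W}\alpha_1\|_2+\|\env{W}\alpha_2\|_1:\ \alpha_1(Z)+\alpha_2(Z)\text{ is a causal weight}\big\}.
\]

\begin{theorem}\label{thm:rate}
Let Assumption \ref{as:stat} hold.
\begin{enumerate}
\item[i.] If $J>0$, then $\cE_T^0\asymp\cE_T\asymp T^{-1/2}$ and $\liminf\sqrt T\,\cE_T^0\geq1/(2\sqrt J)$. If $J=0$, then $\sqrt T\,\cE_T^0\to\infty$.
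\item[ii.] For every $T$, $\cE_T\geq\omega_T/2$. Suppose further that, for some $C_0$, all $T$ and all square integrable $\psi$,
\begin{equation}\label{eq:mix}
\Var\Big(\sum_{t=1}^T\psi(X_t)\Big)\leq C_0T\Var(\psi(X_1)).
\end{equation}
Then $\cE_T\asymp\omega_T$.
\end{enumerate}
\end{theorem}

\noindent Root-$T$ causal inference is therefore possible exactly when the harmonic local projection exists. Part (ii) uses a duality of the type developed by \citet{DL}, with the estimand itself optimized.

\section{Estimands under a Vector Autoregression}\label{sec:var}

Suppose $(W_t,S_t)$ is a stationary, stable, mean-zero Gaussian VAR of finite order with a nonsingular innovation covariance. Let $X_t$ be its vector of lags and $\lambda$ Lebesgue measure. The potential outcomes for $Y$ remain unrestricted within $\mathcal S$. Let $\eps_t$ be the standardized innovation to $W_t$, and $\eta_t$ the standardized innovation to $S_t$ given $W_t$. Stacking $\eps=\eps_{t:t+h}$ and $\eta=\eta_{t:t+h-1}$,
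\begin{equation}\label{eq:stack}
A=\Phi X+\Theta_\eps\eps+\Theta_\eta\eta,
\end{equation}
where $\Theta_\eps$ is block lower triangular and invertible. Put $K=\Theta_\eps^{-1}\Theta_\eta$ and $\kappa=\|K\|$, with $K=0$ if $h=0$. Define
\[
s=s_h=\min_{u\neq0}\frac{\Var(u'\Theta_\eps\eps)}{\Var(u'A\mid X)}=\frac1{1+\kappa^2}.
\]
This is the smallest share of forecast error variance that the assignment shocks explain, over all linear combinations of $W_{t:t+h}$.

\subsection{The Threshold and the Exact Rate}

Two integers govern the logarithmic factors. For $\kappa>0$, let $q$ be the multiplicity of the top singular value of $K$, and let the $q$ columns of $U_1$ be corresponding orthonormal left singular vectors. Let $\gamma\in\R^q$ be the column of $U_1'\Theta_\eps^{-1}$ that multiplies $W$, and put $\iota=1\{\gamma\neq0\}$.

\begin{theorem}\label{thm:var}
In this design, $J>0$ if and only if $s>1/2$. In that case
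\[
J=\frac{\det(\mathrm{Id}-KK')}{\big[(\Theta_\eps\Theta_\eps'-\Theta_\eta\Theta_\eta')^{-1}\big]_{kk}}.
\]
Moreover,
\[
\cE_T^0\asymp\cE_T\asymp
\begin{cases}
T^{-1/2}, & s>1/2,\\
T^{-1/2}(\log T)^{(q+\iota)/2}, & s=1/2,\\
T^{-s}(\log T)^{s-1+(q+\iota)/2}, & s<1/2.
\end{cases}
\]
\end{theorem}

\noindent In the leading case $q=\iota=1$, the last rate is $(\log T/T)^s$.

The reason for the slow rate is that holding future assignments fixed means overriding the feedback rule. After a disturbance $\eta$ of size $r$ in the worst direction, this takes an offsetting assignment shock of size $\kappa r$. The disturbance has probability about $e^{-r^2/2}$, but the two occur together only with probability about $e^{-(1+\kappa^2)r^2/2}$. A sample of length $T$ is thus silent about a fraction of roughly $T^{-s}$ of the counterfactual histories, whichever path is chosen. The proof shows that a constant effect of this order can be concealed by those histories.

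\subsection{Long Horizons}

Let $d=1$. Write $\theta_\eps(z)$ and $\theta_\eta(z)$ for the generating functions of the responses of $W_t$ to $\eps$ and $\eta$. The measure of feedback from $S$ to $W$ at frequency $\xi$ \citep{Geweke} is
\[
f_{S\to W}(\xi)=\log\big\{1+|\theta_\eta(e^{i\xi})|^2/|\theta_\eps(e^{i\xi})|^2\big\}.
\]

\begin{corollary}\label{cor:geweke}
The shares $s_h$ are non-increasing in $h$. Their limit is $0$ if $\theta_\eps$ has a zero in the closed unit disc, and is $\exp\{-\max_\xi f_{S\to W}(\xi)\}$ otherwise. In the second case, the root-$T$ rate is attainable at every horizon if $\max f_{S\to W}<\log2$, and at only finitely many horizons if $\max f_{S\to W}>\log2$.
\end{corollary}

\noindent The Gaussian integral behind this threshold is the one that links risk-sensitive control to the $H_\infty$ norm \citep{GD}.

\begin{example}[A stabilization rule]
Let $W_t=0.5S_{t-1}+\eps_t$ and $S_t=0.9S_{t-1}-0.4W_t+\eta_t$. Then $\theta_\eta(z)/\theta_\eps(z)=0.5z/(1-0.9z)$. The shares are $s_1=0.8$, $s_2\approx0.63$ and $s_3\approx0.49$. The root-$T$ rate is lost at horizon three, and the exponent falls to $1/26$ as the horizon grows. $\blacktriangle$
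\end{example}

\begin{remark}[Scope]
A local projection on the shock $\eps_t$ is covered by the independent case. It measures a total effect, which includes the later response of policy. Theorem \ref{thm:var} gives the cost of removing that response without a functional form. Its lower bound uses an outcome $Y$ that is not itself a variable of the VAR.
\end{remark}

\subsection{Unknown Coefficients}

Treating the design as known strengthens the lower bounds. The exponent can also be attained without this knowledge. Compute $\hat\Pi_t$ and $\hat s$ from the least squares fit of the VAR, and set
\[
\hat\Omega_t=1\{|X_t|\leq1,\ |A_t|\leq1\}\min\big\{\hat\Pi_t^{-1},T^{\max(1-\hat s,1/2)}\big\},\qquad
\hat\beta=\frac{\sum_{t\leq T}\hat\Omega_tW_{k,t}Y_{t+h}}{\sum_{t\leq T}\hat\Omega_tW_{k,t}^2}.
\]

\begin{proposition}\label{prop:feasible}
For every $\epsilon>0$, $\dist(\hat\beta,I)=O_P(T^{-\min(s,1/2)+\epsilon})$, uniformly over $\mathcal S$.
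\end{proposition}

\section{Conclusion}

Under sequential randomization, a suitably reweighted local projection remains a convex average of direct effects as long as $J>0$. When $J=0$, no causal estimand can be estimated at the usual rate. In a Gaussian VAR the dividing line is a forecast error variance share of one half, which researchers can compute from standard output. We have not treated nonparametric estimation of the design. Nor have we shown that $\cE_T^0$ and $\cE_T$ have the same order in non-Gaussian designs with $J=0$.

\appendix

\section{Proofs of Results for Projections}

Integrals of functions of $(x,a)$ with no measure shown are with respect to $P_X\otimes\lambda$. We use the fact that any probability kernel can be realized as a measurable function of its argument and an independent uniform variable \citep[Lemma 3.22]{Kallenberg}.

\subsection{Preliminary Lemmas}

\begin{lemma}\label{lem:one}
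Suppose $\int|g|\env{w}\,d\lambda_k<\infty$, $\int g\,d\lambda_k=0$, and $G(w)=\int_{u\geq w}g\,d\lambda_k\geq0$ for all $w$. Let $\int|g\psi|\,d\lambda_k<\infty$.
\begin{enumerate}
\item[a.] If almost all difference quotients of $\psi$ are at least $c$, then $\int g\psi\,d\lambda_k\geq c\int wg\,d\lambda_k$. The same holds with both inequalities reversed.
\item[b.] We have $\int G\,dw=\int wg\,d\lambda_k$. If $\psi$ is locally absolutely continuous and $\int G|\psi'|\,dw<\infty$, then $\int g\psi\,d\lambda_k=\int G\psi'\,dw$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Subtracting $cw$, we may take $c=0$. For each $y$, almost every point of $\{\psi\leq y\}$ lies below almost every point of $\{\psi>y\}$. So $\{\psi>y\}$ is an upper interval up to a null set, and $\int g1\{\psi>y\}\,d\lambda_k\geq0$. Now use $\psi=\int(1\{\psi>y\}-1\{0>y\})\,dy$ and Fubini's theorem.

(b) The measures $g^+\lambda_k$ and $g^-\lambda_k$ have the same mass $c$. Let $w^+(u)$ and $w^-(u)$, $0<u<c$, be their quantile functions. Since $G\geq0$, we have $w^+\geq w^-$ almost everywhere, and $\{u:w^-(u)<w\leq w^+(u)\}$ has length $G(w)$. Apply Tonelli's theorem for $\psi(w)=w$, and Fubini's theorem in general, to $\int g\psi\,d\lambda_k=\int_0^c\int_{w^-(u)}^{w^+(u)}\psi'(w)\,dw\,du$.
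\end{proof}

We next construct outcomes that are correlated with $W$ but not affected by it. Choose maps $\Lambda_t$ such that $\Lambda_t(x,w_t,V_t)$ has law $\Gamma_t(\cdot\mid x,w_t)$ when $V_t$ is uniform. If the design is generated in this way from independent $V_t$, then $L$ is a function of $(X,A,V)$, where $V=V_{t:t+h-1}$. The law of $(X,A,V)$ has density $\pi$ with respect to $P_X(dx)\lambda(da)\,dv$. Let $\mathcal N$ consist of the functions
\[
n(x,w,b,v)=\psi_0(x,b)+\psi_{c(w)}(x,b,v),
\]
where $c$ maps $\cW_k$ into a finite set of positive integers, all $\psi_j$ are bounded, and $\int\psi_j\,dv=0$ for $j\geq1$. Passing to common refinements shows that $\mathcal N$ is a linear space.

\begin{lemma}\label{lem:branch}
For each $n\in\mathcal N$ there is a system with bounded potential outcomes $\xi_t(w_{1:t+h})$ that do not depend on $w_{k,t}$ and have the following property. Given the realized $(X_1,W_{1:T+h},V_{1:T+h})$, the realized differences $\xi_t-n(X_t,A_t,V_{t:t+h-1})$, $t\leq T$, are independent with mean zero.
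\end{lemma}

\begin{proof}
Attach a uniform variable to every finite word of values of $c$, independently of each other and of $X_1$. Along a path $w$, generate $S_t(w_{1:t})$ from $\Lambda_t$ using the variable attached to the word $c(w_{k,1})\cdots c(w_{k,t})$. Draw the assignments from $p_t$ with fresh randomness, and call the variables met by the realized path $V_t$.

The density of the assignments at a path $w$ depends only on $X_1$ and on the variables along that path. Hence the realized process has the law of the design. For the same reason, given the realized process, the variables off its path are independent uniforms.

Let $V^{(j)}$ list the variables at the words of lengths $t,\dots,t+h-1$ along $w$, after the $t$-th letter is replaced by $j$. With $x=X_t(w_{1:t-1})$, put
\[
\xi_t(w_{1:t+h})=\psi_0(x,b)+\sum_{j\geq1}\psi_j(x,b,V^{(j)}).
\]
This does not depend on $w_{k,t}$. On the realized path, $\psi_0$ and the term $j=c(W_{k,t})$ sum to $n$. The other terms have conditional mean zero. They use only words that first leave the realized path at date $t$, and these sets of words are disjoint for different $t$.
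\end{proof}

\noindent If the design is not time invariant, we use this construction at one date only.

\begin{lemma}\label{lem:ann}
If $\alpha(X,A,V)$ is integrable and $\E[\alpha n]=0$ for all $n\in\mathcal N$, then $\alpha=g(X,A)/\Pi$ almost surely, with $\int g\,d\lambda_k=0$ for almost all $(x,b)$.
\end{lemma}

\begin{proof}
Put $g=\int\alpha\pi\,dv$. For a measurable set $E$ and bounded $\psi(x,b,v)$, the choice $n=1_E(w)(\psi-\int\psi\,dv)$ gives
\[
\int(\alpha\pi-g)1_E(w)\psi(x,b,v)\,P_X(dx)\lambda(da)\,dv=0.
\]
Product sets determine a finite signed measure, so $\alpha\pi=g$ almost everywhere. The choice $n=\psi_0$ gives the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}

Suppose $\alpha=g/\Pi$ and \eqref{eq:g} holds. By Assumption \ref{as:seq}, the density of $A$ given $(U,W_{1:t-1})$ is $\pi(X,a,L(a))$, where $L(a)$ is the potential value of $L$. If $\E|\alpha Y|<\infty$, it follows that
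\begin{align}
\E[\alpha Y\mid U,W_{1:t-1}]&=\int g(X,a)Y(a)\lambda(da),\label{eq:ipw0}\\
\E[\alpha Y\mid\cF_{t-1}]&=\int g(X,a)\Psi_t(a)\lambda(da),\label{eq:ipw}
\end{align}
with absolute convergence almost surely. Also $\int wg=\E[\alpha W]=1$. Lemma \ref{lem:one}(a), applied for each $b$ in \eqref{eq:ipw0}, shows that $\alpha$ is causal. Lemma \ref{lem:one}(b) and \eqref{eq:ipw} give the normalization of $G$ and \eqref{eq:rep}.

Conversely, let $\alpha$ be causal. The outcome $Y=\xi_t$ of Lemma \ref{lem:branch} has zero direct effects, so $\E[\alpha n]=\E[\alpha\xi_t]=0$. By Lemma \ref{lem:ann}, $\alpha=g/\Pi$ and $\int g\,d\lambda_k=0$. The outcome $Y(w,b)=1\{w\geq w_0\}1_E(X,b)$ has non-negative direct effects for every $E$. Hence $G(x,w_0,b)\geq0$ for almost all $(x,b)$ and all rational $w_0$, and then for all $w_0$ by left continuity. Finally, $Y(w,b)=w$ gives $\E[\alpha W]=1$. $\Box$

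\subsection{Proof of Corollary \ref{cor:lp}}

If the weight is causal, $(W-\mu)\Pi$ is a function of $(X,A)$. So for almost all $(x,a)$ with $w\neq\mu$, $\pi(x,a,\cdot)$ is $Q_{x,a}$-almost surely constant, and equals its mean $f(a\mid x)$. Thus $g$ is proportional to $(w-\mu)f$, and $\int g\,d\lambda_k=0$ says that $\mu=\E[W\mid X,B]$. Conversely, under \eqref{eq:lp} the weight is $g/\Pi$ for this $g$. As a function of $w$, it integrates to zero, is negative below $\mu$ and is positive above $\mu$. Hence $G\geq0$. $\Box$

\subsection{Proof of Theorem \ref{thm:hlp}}

By \eqref{eq:law}, $J=\int(w-m)^2\rho$, which is finite because $\rho\leq f$. For $\alpha=g/\Pi$ we have $\E[\alpha^2]=\int g^2/\rho$. If this is finite, then $g=0$ almost everywhere on $\{\rho=0\}$. If also $\int g\,d\lambda_k=0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\E[\alpha W]=\int(w-m)g\leq\|\alpha\|_2\sqrt J.
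\end{equation}
For a causal weight the left side is one. This proves the variance bound and the claim for $J=0$. Equality requires $g=(w-m)\rho/J$. That function satisfies \eqref{eq:g} by the sign argument in the previous proof, and $\E[(\alpha^*)^2]=1/J$. In particular $\E[|\alpha^*|\env W]<\infty$. $\Box$

\section{Proofs of Results for Arbitrary Estimands}

Each lower bound uses the following two-point argument. Suppose that two systems have causal ranges a distance at least $\delta$ apart, and that the Kullback--Leibler divergence between their data laws is at most $1/2$. By Pinsker's inequality their total variation distance is at most $1/2$. An estimator with error below $\delta/2$ with probability $0.95$ in both systems would make that distance at least $0.9$. So the causal error is at least $\delta/2$. Revealing latent variables can only increase the divergence. In all constructions $Y_t=0$ for $t\leq h$.

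\subsection{Proof of Theorem \ref{thm:rate}: Upper Bounds}

Let $\alpha=\alpha_1+\alpha_2$ be causal, and put
\[
\omega=T^{-1/2}\|\env W\alpha_1\|_2+\|\env W\alpha_2\|_1,\qquad d(X)=\E[\alpha W\mid X].
\]
Then $d\geq0$ and $\E[d(X)]=1$. The variable $\alpha_1(Z_t)Y_{t+h}$ is $\cF_{t+h}$-measurable. After subtracting their means given $\cF_{t-1}$, these variables are therefore uncorrelated at lags above $h$. In every system in $\mathcal S$,
\begin{equation}\label{eq:num}
\E\Big|\frac1T\sum_{t\leq T}\big\{\alpha_1(Z_t)Y_{t+h}-\E[\alpha(Z_t)Y_{t+h}\mid\cF_{t-1}]\big\}\Big|\leq\sqrt{(2h+1)M}\,\omega.
\end{equation}
By \eqref{eq:ipw} and Lemma \ref{lem:one}(a), the ratio $\sum_t\E[\alpha(Z_t)Y_{t+h}\mid\cF_{t-1}]/\sum_td(X_t)$ lies in $I$ when its denominator is positive. Take $\hat\beta=\sum_t\alpha_1(Z_t)Y_{t+h}/\sum_td(X_t)$. Markov's inequality gives $\cE_T\lesssim\omega$, provided that $T^{-1}\sum_td(X_t)\to1$ in probability.

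For (i), note that $J>0$ exactly when $\rho(x,w,b)\rho(x,w',b)>0$ on a non-null set with $w\neq w'$. This remains true for $\rho1\{|w|\leq C\}$ if $C$ is large. Building $m$, $J$ and $\alpha^*$ from the truncated function gives a fixed causal weight with $\|\env W\alpha\|_2<\infty$. Take $\alpha_2=0$, and apply the ergodic theorem to $d(X_t)$.

For (ii), causal weights exist by \eqref{eq:pair} below. Splitting a fixed one at $|\alpha|\env W=T^{1/4}$ shows that $\omega_T\to0$, and $\E[\alpha W]=1$ shows that $\omega_T\geq T^{-1/2}$. Choose a decomposition with $\omega\leq2\omega_T$, and split $d$ accordingly. By \eqref{eq:mix},
\[
\E\Big|\frac1T\sum_{t\leq T}d(X_t)-1\Big|\leq\sqrt{C_0/T}\,\|W\alpha_1\|_2+2\|W\alpha_2\|_1\to0.\qquad\Box
\]

\subsection{Proof of Theorem \ref{thm:rate}: Lower Bounds}

Let $\{e_t\}$ be standard normal variables, independent of each other and of everything else.

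\emph{Part (i).} Let $\alpha$ be the residual of $W$ after projection on the closure of $\mathcal N$ in $L^2$. By Lemma \ref{lem:ann} and \eqref{eq:cs}, $\|\alpha\|_2^2=\E[\alpha W]\leq\|\alpha\|_2\sqrt J$. So for any $J'>J$ there is $n\in\mathcal N$ with $\E[(W-n)^2]<J'$. In the system of Lemma \ref{lem:branch}, put
\[
Y_{t+h}(w_{1:t+h})=\delta\{w_{k,t}-\xi_t(w_{1:t+h})\}+e_t.
\]
This system has constant effect $\delta$, and belongs to $\mathcal S$ for small $\delta$. Given the realized $(X_1,W_{1:T+h},V_{1:T+h})$, the outcomes are independent. Each has the form $\delta(W-n)+(e-\delta D)$, where $D$ has mean zero and $|D|\leq C$ for a constant depending on $n$.

The divergence of this law from $N(0,1)$ equals $\delta^2(W-n)^2/2$ plus the divergence of the law of $e-\delta D$ from $N(0,1)$. By Jensen's inequality the latter is at most the logarithm of the second moment of the likelihood ratio. That is $\log\E\exp(\delta^2DD')$, with $D'$ an independent copy of $D$, and Hoeffding's lemma bounds it by $\delta^4C^4/2$. The total divergence from the system with $\delta=0$ is thus at most
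\[
T\delta^2\E[(W-n)^2]/2+T\delta^4C^4/2.
\]
For $\delta=(TJ')^{-1/2}$ this is eventually below $1/2$. Let $J'\downarrow J$.

\emph{Part (ii).} Let $\mathcal K=\{F(Z):|F|\leq1,\ \E[F^2]\leq1/T\}$, which is convex and weak-$*$ compact in $L^\infty$. The formula
\[
N(\psi)=\inf_{\psi=\psi_1+\psi_2}\{T^{-1/2}\|\psi_1\|_2+\|\psi_2\|_1\}
\]
defines a seminorm on $L^1$. The linear functionals dominated by it are exactly the maps $\psi\mapsto\E[\psi F]$ with $F\in\mathcal K$. By the Hahn--Banach theorem, $N(\psi)=\max_{\mathcal K}\E[\psi F]$.

The causal weights form a convex set. For a separately continuous bilinear function on two convex sets, one of them compact, infimum and supremum may be exchanged \citep{Sion}. The supremum over $\mathcal K$ is attained by upper semicontinuity. Hence some $F\in\mathcal K$ satisfies
\begin{equation}\label{eq:dual}
\E[\alpha\env WF]\geq\omega_T\quad\text{for every causal }\alpha.
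\end{equation}

Put $\Psi(x,a)=\env w\int F\,dQ_{x,a}$. Let $E$ be a set of points $(x,w,w',b)$ of finite positive measure, on which $w>w'$ and both are bounded. For a suitable $c>0$, the function
\begin{equation}\label{eq:pair}
g(x,w,b)=c\int\{1_E(x,w,u,b)-1_E(x,u,w,b)\}\lambda_k(du)
\end{equation}
defines a causal weight by Theorem \ref{thm:class}. For this weight, \eqref{eq:dual} reads
\[
\int_E\{\Psi(x,w,b)-\Psi(x,w',b)\}\geq\omega_T\int_E(w-w').
\]
Since $E$ is arbitrary, almost all difference quotients of $\Psi$ are at least $\omega_T$.

Generate the potential values of $S_t$ from $\Lambda_t$, using one uniform $V_t$ for all paths. Compare the outcomes $Y(a)=\env we_t$ and $Y(a)=\env w\{F(X,a,L(a))+e_t\}$. Both systems belong to $\mathcal S$. The first has range $\{0\}$. The second has $\Psi_t(a)=\Psi(X_t,a)$, so its range lies in $[\omega_T,\infty)$. Their divergence is $T\E[F^2]/2\leq1/2$. $\Box$

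\section{Proofs of Results for Vector Autoregressions}

Let $\phi$ denote the standard normal density in any dimension.

\subsection{Proof of Theorem \ref{thm:var}: The Threshold}

Put $\bar a=\Theta_\eps^{-1}(a-\Phi x)$. The innovations $\eps$ and $\eta$ are functions of $Z$, and \eqref{eq:stack} gives
\[
\pi=|\det\Theta_\eps|^{-1}\phi(\bar a-K\eta).
\]
Under $Q_{x,a}$, $\eta$ is standard normal. The integral $\E\exp(|\bar a-K\eta|^2/2)$ is infinite for every $\bar a$ if $\kappa\geq1$, and then $\rho=0$ and $J=0$. If $\kappa<1$ it equals
\[
\det(\mathrm{Id}-KK')^{-1/2}\exp\{\bar a'(\mathrm{Id}-KK')^{-1}\bar a/2\}.
\]
Then $\rho(x,\cdot)$ is $\det(\mathrm{Id}-KK')$ times the density of $N(\Phi x,\Theta_\eps\Theta_\eps'-\Theta_\eta\Theta_\eta')$. This gives the formula for $J$, and Theorem \ref{thm:rate}(i) gives the rate for $s>1/2$.

The maximal correlation of two jointly Gaussian vectors is their largest canonical correlation \citep{KR}. For $X_1$ and $X_{1+j}$ this decays geometrically in $j$, so \eqref{eq:mix} holds.

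From now on $\kappa\geq1$. Let $q'=q-2$ if $\kappa>1$, and $q'=q$ if $\kappa=1$. Define $r>0$ and $\delta_T$ by
\begin{equation}\label{eq:r}
T=r^2e^{(1+\kappa^2)r^2/2},\qquad \delta_T=r^{\iota+(q+q')/2-1}e^{-r^2/2}.
\end{equation}
Then $r^2\asymp\log T$ and $e^{-r^2/2}=(r^2/T)^s$, so $\delta_T$ has the order claimed in the theorem. Also
\begin{equation}\label{eq:Td}
T\delta_T^2=r^{2\iota+q+q'}e^{(\kappa^2-1)r^2/2}.
\end{equation}
By Theorem \ref{thm:rate}(ii), it remains to prove $\omega_T\lesssim\delta_T$ and $\cE^0_T\gtrsim\delta_T$.

Write $K=\kappa U_1O_1'+K_2$, where $O_1$ holds the top right singular vectors. Then $U_1'K_2=0$, $K_2O_1=0$ and $\|K_2\|<\kappa$. Put
\[
\zeta=O_1'\eta,\qquad z=U_1'\bar a=\gamma w+z^0(x,b),\qquad\text{so that}\quad U_1'\eps=z-\kappa\zeta.
\]
Here $z^0$ is linear. The first block row of $K$ is zero, and hence so is that of $U_1$. Thus $U_1'\eps$ does not involve $\eps_t$. It follows that in the design $(z,\zeta)$ is independent of $W$ and has density $\phi(z-\kappa\zeta)\phi(\zeta)$.

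\subsection{Proof of Theorem \ref{thm:var}: The Upper Bound}

Let $w_*(x,b)=-\gamma'z^0(x,b)/|\gamma|^2$ if $\gamma\neq0$, and $w_*=0$ otherwise. The linear map $(x,b)\mapsto\gamma w_*+z^0$ has rank at most $q-\iota$, and $X$ has a positive continuous density. So the set
\[
E=\{(x,b):|x|\leq1,\ |b|\leq1,\ |\gamma w_*+z^0|\leq1/r\}
\]
has measure $\gtrsim r^{\iota-q}$. Take $g$ proportional to $(w-w_*)1\{|w-w_*|\leq r^{-\iota}\}1_E$, with $\int wg=1$. Then $\alpha=g/\Pi$ is causal, and
\[
\int|g|\lesssim r^\iota,\qquad\sup|g|\lesssim r^{q+\iota},\qquad\int g^2\lesssim r^{q+2\iota}.
\]
On the support of $g$, $w$ and $\bar a$ are bounded and $|z|\lesssim1/r$. Put $\alpha_1=\alpha1\{|K\eta|\leq\kappa r\}$ and $\alpha_2=\alpha-\alpha_1$.

Let $\xi=|K_2\eta|/\kappa$ and $R=\{\max(r^2-\xi^2,0)\}^{1/2}$. Then $|K\eta|^2=\kappa^2(|\zeta|^2+\xi^2)$. The variable $\xi$ is independent of $\zeta$, and $\E e^{\xi^2/2+C\xi}<\infty$ for every $C$ because $\|K_2\|<\kappa$. Since $R\leq r\leq(1+R)(1+\xi)$, we have $(1+R)^{q-2}\lesssim r^{q-2}(1+\xi)$. Integrating over $\zeta$ in polar coordinates gives
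\[
P(|K\eta|>\kappa r)\lesssim\E[(1+R)^{q-2}e^{-R^2/2}]\lesssim r^{q-2}e^{-r^2/2}.
\]
Hence $\|\env W\alpha_2\|_1\lesssim r^{\iota+q-2}e^{-r^2/2}\leq\delta_T$.

On the support of $\alpha_1$, $|z'\zeta|$ is bounded, so $\pi^{-1}\lesssim\exp\{\kappa^2(|\zeta|^2+\xi^2)/2+C\xi\}$. Given $\xi\leq r$,
\[
\int_{|\zeta|\leq R}e^{\kappa^2|\zeta|^2/2}\phi(\zeta)\,d\zeta\lesssim(1+R)^{q'}e^{(\kappa^2-1)(r^2-\xi^2)/2}.
\]
Therefore
\[
\|\env W\alpha_1\|_2^2\lesssim r^{q+2\iota+q'}e^{(\kappa^2-1)r^2/2}\,\E[(1+\xi)e^{\xi^2/2+C\xi}]\lesssim T\delta_T^2
\]
by \eqref{eq:Td}. So $\omega_T\lesssim\delta_T$.

\subsection{Proof of Theorem \ref{thm:var}: The Lower Bound}

We construct a system with constant effect $\delta=c_*\delta_T$, for a small constant $c_*>0$, whose outcomes are hard to distinguish from independent Laplace noise. Fix $C_1$ so large that $P(|W|>C_1r)+P(|z|>C_1r/2)\leq T^{-4}$ for large $T$. Constants hidden below do not depend on $c_*$.

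\paragraph{Step 1: Rarely observed histories.} For $u\geq1$ and $e,y\in\R^q$, define
\[
H_u(e)=\min\{1,e^{(|e|^2-\kappa^2u^2)/2}\},\qquad D_u(y)=\int H_u(y-\kappa\zeta)\phi(\zeta)\,d\zeta.
\]
The function $\log H_u$ is $\kappa u$-Lipschitz, and $H_u\phi\leq e^{-\kappa^2u^2/2}$. A change of variables gives
\[
D_u(y)=\int H_u(\kappa\zeta)\,e^{y'\zeta/\kappa-|y|^2/(2\kappa^2)}\phi(\zeta)\,d\zeta.
\]
We have $\int_{|\zeta|\geq u/2}H_u(\kappa\zeta)\phi(\zeta)\,d\zeta\gtrsim u^{q'}e^{-u^2/2}$. For $\kappa>1$ this comes from the region $|\zeta|\geq u$, and for $\kappa=1$ from $u/2\leq|\zeta|\leq u$. By rotation invariance, the cone $y'\zeta\geq|y||\zeta|/2$ carries a fixed positive fraction of this integral. So
\[
D_u(y)\gtrsim u^{q'}e^{-u^2/2}e^{u|y|/(8\kappa)}\qquad\text{for }|y|\leq\kappa u/4.
\]
Moreover $D_u(y)$ is non-decreasing in $|y|$, because noncentral chi-square laws are stochastically increasing in their noncentrality.

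For $|w|\leq C_1r$, put $r_w^2=r^2-2\log\env w$. For large $T$, $r/2\leq r_w\leq r$. Hence, for some $c>0$,
\begin{equation}\label{eq:D}
D_{r_w}(y)\gtrsim\env w\,r^{q'}e^{-r^2/2}e^{cr|y|}\qquad\text{for }|y|\leq C_1r.
\end{equation}

\paragraph{Step 2: A grid.} For $i\in\mathbb Z^q$, let $z_i(w)=\gamma w+i/r$. Call $i$ \emph{active} at $w$ if $|w|\leq C_1r$ and $|z_i(w)|\leq C_1r$. For active $i$, write
\[
H_i=H_{r_w}(z_i(w)-\kappa\zeta),\qquad D_i=D_{r_w}(z_i(w)).
\]
Let $\Delta_i(w)=w+c_i$, where $c_i=\gamma'i/(r|\gamma|^2)$ if $\gamma\neq0$ and $i$ is active at some $w$, and $c_i=0$ otherwise. Then $|c_i|\lesssim r$ for all $i$.

For active $i$, $\Delta_i(w)$ equals $\gamma'z_i(w)/|\gamma|^2$ if $\gamma\neq0$, and equals $w$ if $\gamma=0$. In both cases $|\Delta_i(w)|\lesssim r^{-\iota}\env w(1+r|z_i(w)|)$. The points $rz_i(w)$ form a translate of $\mathbb Z^q$, so \eqref{eq:D} gives
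\begin{equation}\label{eq:sum}
\sum_{i\text{ active}}\frac{|\Delta_i(w)|^j}{D_i}\lesssim\env w^{j-1}r^{-j\iota-q'}e^{r^2/2},\qquad j=1,2.
\end{equation}
By \eqref{eq:r}, $\delta_T$ times the bound for $j=1$ is $r^{(q-q')/2-1}\leq1$. So for small $c_*$ and all $w$,
\begin{equation}\label{eq:small}
\delta\sum_{i\text{ active}}|\Delta_i(w)|/D_i\leq3^{-h}/4.
\end{equation}

\paragraph{Step 3: A law for each assignment path.} Under a reference law, let $\eta_1,\dots,\eta_{T+h}$ be standard normal, and let $N_t=(N_{t,i})_{i\in\mathbb Z^q}$ have coordinates with the Laplace density $e^{-|y|}/2$, all independent. Fix an assignment path. At date $t$, evaluate $\Delta_i$, $H_i$, $D_i$ and activity at $w=w_{k,t}$ and $\zeta=O_1'\eta_{t:t+h-1}$. For active $i$, put
\[
R_{t,i}=\exp(|N_{t,i}|-|N_{t,i}+\delta\Delta_i|).
\]
This has mean one, and tilting by it makes $N_{t,i}+\delta\Delta_i$ standard Laplace. By \eqref{eq:small} and $D_i\leq1$, both $|R_{t,i}-1|$ and $|1-R_{t,i}^{-1}|$ are at most $2\delta|\Delta_i|$.

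Set $\ell_t=1$ for $t>T$. For $t\leq T$, define recursively
\[
\ell_t=1+\sum_{i\text{ active}}(R_{t,i}-1)\Big(1-\frac{H_i}{\nu_t(H_i)}\Big).
\]
Here $\nu_t(H_i)$ is the mean of $H_i$ under the probability law $\nu_t$ on $\eta_{t:T+h}$ whose reference density is proportional to $\prod_{\tau<t}\ell_\tau$, with $\eta_{1:t-1}$ and $N_{1:t-1}$ held fixed. So $\ell_t$ depends only on $w_{1:t}$, $N_{1:t}$ and $\eta_{1:t+h-1}$.

We claim that $1/2\leq\ell_t\leq3/2$. Suppose this holds before date $t$. Fewer than $h$ of the earlier factors depend on $\eta_{t:T+h}$, so
\begin{equation}\label{eq:nu}
3^{-h}D_i\leq\nu_t(H_i)\leq1.
\end{equation}
Then $|1-H_i/\nu_t(H_i)|\leq3^h/D_i$, and \eqref{eq:small} proves the claim.

By construction, $\ell_t$ integrates to one in two ways:
\begin{enumerate}
\item[(a)] over $N_t$ under the reference law, for all $\eta_{1:T+h}$ and $N_{1:t-1}$;
\item[(b)] over $\eta_{t:T+h}$ under $\nu_t$, for all $\eta_{1:t-1}$ and $N_{1:t}$.
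\end{enumerate}
By (a), $\prod_t\ell_t$ is the reference density of a probability law $P_w$. Under $P_w$ the $\eta_t$ are independent standard normals, and $(\eta_{1:T+h},N_{1:t})$ has density $\prod_{\tau\leq t}\ell_\tau$. So the law of $\eta_t$ given $(\eta_{1:t-1},N_{1:t})$ depends on the path only through $w_{1:t}$. By (b), $N_t$ has its reference law and is independent of $(\eta_{1:t-1},N_{1:t-1})$.

\paragraph{Step 4: The system.} Independently of $X_1$, draw one sequence $\{N_t\}$ from the reference law, to be shared by all paths. Using further independent uniforms, generate $\eta_t(w_{1:t})$ recursively from its conditional law under $P_w$ given $(\eta_{1:t-1},N_{1:t})$. After date $T+h$, use independent normals. By Step 3 these variables are non-anticipating, and along each path $(\eta,N)$ has law $P_w$. Generate $S_t(w_{1:t})$ from its VAR equation with innovation $\eta_t(w_{1:t})$, and draw the assignments from $p_t$ with fresh randomness.

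Let $i(x,b)$ be a point of $\mathbb Z^q$ nearest to $rz^0(x,b)$. With $x=X_t(w_{1:t-1})$, define
\[
Y_{t+h}(w_{1:t+h})=\delta w_{k,t}+\delta c_{i(x,b)}+N_{t,i(x,b)}.
\]
The last two terms do not depend on $w_{k,t}$, so the effect is constant and equal to $\delta$.

The density of the assignments at a path is a function of $X_1$, the path, and the innovations $\eta$ along it. Therefore the realized $\mathcal O=(X_1,W_{1:T+h},\eta_{1:T+h})$ has the law prescribed by the design. Also, given $\mathcal O$ and $N_{1:t-1}$, the reference density of $N_t$ is $\ell_t$. Since $\ell_t\leq3/2$ and $\delta r\to0$, for large $T$ we have
\[
\E[Y_{t+h}^2\mid\mathcal O]\leq\tfrac32(2+\delta^2\Delta_i^2)\leq4\env{W_{k,t}}^2,\qquad i=i(X_t,B_t).
\]
So the system belongs to $\mathcal S$.

\paragraph{Step 5: The divergence.} We compare this system with the one for $\delta=0$, in which the outcomes are independent Laplace variables, independent of $\mathcal O$. Condition on $\mathcal O$ and $N_{1:t-1}$, and let $i=i(X_t,B_t)$.

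If $i$ is active, integrating $\ell_t$ over the other coordinates shows that the reference density of $N_{t,i}$ is
\[
R_{t,i}\big\{1-(1-R_{t,i}^{-1})H_i/\nu_t(H_i)\big\}.
\]
The factor in braces is therefore the density of $Y_{t+h}$ relative to the Laplace law. The divergence is at most the chi-square distance, which by \eqref{eq:nu} is $\lesssim\delta^2\Delta_i^2H_i^2/D_i^2$.

If $i$ is inactive, $Y_{t+h}$ is a Laplace variable shifted by $\delta\Delta_i$, and the divergence is at most $\delta|\Delta_i|\lesssim\env W$. This case has probability at most $T^{-4}$, because $|z_i(W)-z|\leq\sqrt q/r$.

Neither bound depends on $N_{1:t-1}$. By convexity and the chain rule, the total divergence is
\[
\lesssim T\delta^2\,\E[1\{i\text{ active}\}\Delta_i^2H_i^2/D_i^2]+T^{-1}.
\]
Given $W=w$, the index $i$ is determined by $z$, and each of its values corresponds to a cube of volume $r^{-q}$ centered at $z_i(w)$. On that cube, the Lipschitz property in Step 1 gives
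\[
H_i\,\phi(z-\kappa\zeta)\lesssim e^{-\kappa^2r_w^2/2}=\env w^{\kappa^2}e^{-\kappa^2r^2/2}.
\]
The remaining factor $H_i\phi(\zeta)$ integrates to $D_i$. Using \eqref{eq:sum} and \eqref{eq:Td},
\[
\E\Big[1\{i\text{ active}\}\frac{\Delta_i^2H_i^2}{D_i^2}\,\Big|\,W=w\Big]\lesssim\env w^{\kappa^2}e^{-\kappa^2r^2/2}r^{-q}\sum_{i\text{ active}}\frac{\Delta_i^2}{D_i}\lesssim\frac{\env w^{\kappa^2+1}}{T\delta_T^2}.
\]
Since $W$ is Gaussian, the total divergence is $\lesssim c_*^2+T^{-1}$. This is below $1/2$ for small $c_*$ and large $T$. Hence $\cE_T^0\geq c_*\delta_T/2$. $\Box$

\subsection{Proof of Corollary \ref{cor:geweke}}

We have $\theta_\eps(0)\neq0$ and $\theta_\eta(0)=0$. Apart from a zero block column, $K$ is the leading section of the lower triangular block Toeplitz matrix built from the power series $\theta_\eta/\theta_\eps$. The norms of these sections increase to the norm of the infinite matrix. That norm is finite exactly when the series is bounded and analytic in the open unit disc, and it then equals $\sup_{|z|<1}|\theta_\eta(z)/\theta_\eps(z)|$.

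The transfer function of a stable VAR is nonsingular on the closed disc, so $\theta_\eps$ and $\theta_\eta$ have no common zero there. A zero of $\theta_\eps$ therefore makes the norm infinite. Otherwise the supremum is attained on the unit circle by the maximum principle. Now use $s_h=1/(1+\kappa^2)$ and Theorem \ref{thm:var}. $\Box$

\subsection{Proof of Proposition \ref{prop:feasible}}

Let $\bar s=\min(s,1/2)$, $c_T=T^{1-\bar s}$ and $E=\{|x|\leq1,\ |a|\leq1\}$. Take $g$ proportional to $w1_E$ with $\int wg=1$, so that $\alpha=g/\Pi$ is causal. Put $\alpha_1=g\min(\Pi^{-1},c_T)$ and $\alpha_2=\alpha-\alpha_1$. For $0<u<\bar s/(1-\bar s)$ we have $u<1$ and $u\kappa^2<1$. Hence
\[
\E[1_E\Pi^{-1-u}]\lesssim\int_E\E\exp(u|\bar a-K\eta|^2/2)<\infty,
\]
which gives $\|\alpha_2\|_1\lesssim c_T^{-u}$ and $\|\alpha_1\|_2^2\lesssim c_T^{1-u}$. For $u$ near its upper limit, the right side of \eqref{eq:num} is $O(T^{-\bar s+\epsilon})$.

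Apply \eqref{eq:num} to $Y_{t+h}$, and again with $W_{k,t}$ in its place. We have $T^{-1}\sum_td(X_t)\to1$ in probability, and $\E|\alpha Y|$ is bounded over $\mathcal S$. The claim follows for the estimator that uses the true $\Pi_t$ and $s$.

The least squares estimates are root-$T$ consistent, $s$ is a locally Lipschitz function of the VAR parameters, and $\max_{t\leq T}|Z_t|^2=O_P(\log T)$. So estimation multiplies each weight by $1+O_P(T^{-1/2}\log T)$, uniformly in $t$. These statements concern the design alone, and so hold uniformly over $\mathcal S$. The resulting change in $\hat\beta$ is $O_P(T^{-1/2}\log T)$. $\Box$

\end{document}
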